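\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}

\def\leq{\leqslant} \def\geq{\geqslant}
\def\al{\alpha} \def\la{\lambda} \def\eps{\varepsilon}
\def\D{\mathbb D} \def\T{\mathbb T} \def\C{\mathbb C}
\def\R{\mathbb R} \def\Z{\mathbb Z}
\def\cB{\mathcal B} \def\cK{\mathcal K} \def\cQ{\mathcal Q}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Zeros off the unit circle]{Zeros of self-inversive polynomials off the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chen, and of Lal\'in and Smyth, says that the self-inversive polynomial $P=z^mh+\la h^*$ has no zeros outside the unit circle if $h$ has none. We extend it to polynomials $h$, of any degree, with up to $K$ zeros outside the circle. For every $m$ and every $s\leq K$ we find the least $R$ such that $s$ zeros of $h$ in $|z|>R$ force $s$ zeros of $P$ in $|z|>1$. This radius is finite exactly when $m>K$, and is then given by a Hankel determinant. The case $s=1$ is a sharp converse to the original theorem. We apply our result to Salem's construction.
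\end{abstract}

\subjclass[2020]{Primary 30C15; Secondary 26C10, 11R06}
\keywords{self-inversive polynomials, unit circle, Pick matrices, Salem's construction}

\maketitle

\section{Introduction}

For a complex polynomial $h$ of degree $n$, put $h^*(z)=z^n\overline{h(1/\bar z)}$. A nonzero polynomial $P$ is \emph{self-inversive} if $P^*$ is a constant multiple of $P$. Write $N(P,R)$ for the number of zeros of $P$ in $|z|>R$; zeros and poles are always counted with multiplicity. The zeros of a self-inversive $P$ are symmetric in the unit circle, so all but $2N(P,1)$ of them lie on it. Cohn \cite{C} showed that $N(P,1)=N(P',1)$.

In the study of families it is often more convenient to write
\begin{equation}\label{E-P}
P(z)=z^mh(z)+\la h^*(z),\qquad m\geq1,\quad |\la|=1.
\end{equation}
The main theorem of Lal\'in and Smyth \cite[Theorem 1]{LS}, where $m$ is written $d-n$, states that $N(h,1)=0$ implies $N(P,1)=0$, and that every polynomial with all its zeros on the circle comes from some such $h$. This had been found earlier; see Chen \cite{Ch} and the addendum \cite{LS2}. For a \emph{given} $h$ the implication cannot be reversed, as the example $h=z^3-z-1$, $\la=-1$, $m\leq7$ in \cite{LS} shows. All that is proved there in this direction is that $N(h,1)=0$ if $N(P,1)=0$ for every large $m$ \cite[Observation 2]{LS}.

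The polynomials \eqref{E-P} with $N(h,1)>0$ go back to Salem \cite{Sa}. An argument of Boyd \cite{B} gives $N(P,1)\leq N(h,1)$, and Rouch\'e's Theorem gives equality once $m$ is large enough in terms of $h$; see Hironaka \cite[Section 3]{H}. When $h$ is the minimal polynomial of a Pisot number and $\la=\pm1$, Boyd found the exact threshold for $m$. Vieira \cite{V} determined $N(P,1)$ when one pair of coefficients of $P$ dominates the rest. Recently Dmitrishin, Gray and Stokolos \cite{DGS} obtained sharp bounds for the coefficients of a real $h$ of degree less than $m$, given that $z^mh-h^*$ has all its zeros on the circle.

We ask how far out the zeros of $h$ must lie in order to produce zeros of $P$ off the circle, for one given $m$. Theorem \ref{T-1} answers this exactly. For all $1\leq s\leq K<m$ it gives the least radius $R=R(m,K,s)$ such that
\[
N(h,1)\leq K\ \text{ and }\ N(h,R)\geq s\qquad\text{imply}\qquad N(P,1)\geq s.
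\]
Nothing is assumed about the degree of $h$ or its other zeros. For $m\leq K$ no such radius exists. Taking $s=1$, we obtain the best possible bound for the zeros of $h$ when those of $P$ are all on the circle.

Two special cases can be reached by older methods. For $s=K$ it is enough to differentiate the argument of $z^mh/h^*$ along the circle. For $s=1$ and $\deg h=K$ one can combine the repeated differentiation used in \cite{DGS} with the Grace--Szeg\H{o} Theorem, and our extremal polynomial for $s=1$ is the one in \cite{DGS}. For the general case we use a Hermitian form of the classical kind surveyed in \cite{KN}, and the matrices of Loewner and Dobsch from the theory of monotone matrix functions \cite{D}. Lemma \ref{L-merge} was suggested by Hayashi's work \cite{Ha} on Pt\'ak's problem about coalescing interpolation nodes. No result of these three works is assumed. The last step is a convexity argument for an integral equation.

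Section \ref{S-2} contains Theorem \ref{T-1}, its proof, and some explicit values of the radius. In Section \ref{S-3} we apply it to Salem's construction.

\section{Results}\label{S-2}

Let $1\leq s\leq K<m$ be integers and put $r=K-s+1$. For $|a|>1$ expand
\[
z^m\left(\frac{z-a}{1-\bar az}\right)^s=\sum_{i\geq0}\gamma_i(a)(z-1)^i
\]
about $z=1$, and define
\begin{equation}\label{E-R}
R=R(m,K,s)=\max\Big\{|a|:\ |a|>1,\ \det\big(\gamma_{i+j-1}(a)\big)_{1\leq i,j\leq r}=0\Big\}.
\end{equation}
The proof below shows that this maximum exists.

\begin{thm}\label{T-1}
Let $h$ be a nonzero complex polynomial with at most $K$ zeros in $|z|>1$, at least $s$ of which lie in $|z|>R$. Then, for every $\la$ on the unit circle, $P=z^mh+\la h^*$ has at least $s$ and at most $K$ zeros in $|z|>1$.

The radius $R$ is best possible. For every $n\geq K$ and every such $\la$ there is an $h$ of degree $n$, with $K$ zeros in $|z|>1$ including an $s$-fold zero of modulus $R$, for which $P$ has only $s-1$ zeros in $|z|>1$. This $P$ has a zero of order $2r+1$ at $z=1$. Moreover,
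\begin{equation}\label{E-sin}
\frac{R-1}{R+1}\leq\sin\frac{\pi K}{2m}.
\end{equation}
\end{thm}

The proof needs five lemmas. We write $\D$ for the open unit disk, $\T$ for the unit circle, $\|\cdot\|$ for the norm of $L^2(\T,d\theta/2\pi)$, and $\dagger$ for the conjugate transpose. For a rational function $\varphi$ we put $\varphi^\#(z)=\overline{\varphi(1/\bar z)}$, and let $\Res_\T\varphi$ be the sum of its residues on $\T$.

\subsection{The matrix $\Lambda$}

For $\al\in\D$ let $b_\al(z)=(z-\al)/(1-\bar\al z)$. Given a Blaschke product $b=b_{\al_1}\cdots b_{\al_t}$, let $\cK_b$ be the space of functions $q(z)/\prod_i(1-\bar\al_iz)$, with $q$ a polynomial of degree less than $t$. It has the standard orthonormal basis
\[
e_i(z)=\frac{\sqrt{1-|\al_i|^2}}{1-\bar\al_iz}\,b_{\al_1}(z)\cdots b_{\al_{i-1}}(z)\qquad(1\leq i\leq t),
\]
and telescoping gives
\begin{equation}\label{E-ker}
\sum_{i=0}^{m-1}z^i\bar w^i-\sum_{i=1}^te_i(z)\overline{e_i(w)}=\frac{b(z)\overline{b(w)}-z^m\bar w^m}{1-z\bar w}.
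\end{equation}

For $j\geq1$ let $\cQ_j$ be the set of monic polynomials of degree $j$ with all zeros on $\T$. Fix $Q\in\cQ_j$. If $\varphi$ is rational with no pole on $\T$, let $[\varphi]$ be the column vector with entries $\Res_\T(z^i\varphi/Q)$, $0\leq i<j$. The map $\varphi\mapsto[\varphi]$ identifies the residue classes modulo $Q$ with $\C^j$. In particular $[z\varphi]=Z[\varphi]$ for a matrix $Z$ with characteristic polynomial $Q$. Define
\[
\Lambda=\Lambda(b,Q)=\sum_{i=0}^{m-1}[z^i][z^i]^\dagger-\sum_{i=1}^t[e_i][e_i]^\dagger .
\]
This Hermitian matrix is the same for all orthonormal bases of $\cK_b$, and is continuous in the zeros of $b$ and $Q$. If it is positive definite (or semidefinite), it stays so when factors are removed from $b$ or from $Q$. By \eqref{E-ker},
\begin{equation}\label{E-Stein}
\Lambda-Z\Lambda Z^\dagger=[b][b]^\dagger-[z^m][z^m]^\dagger .
\end{equation}

Now let $B$ be a rational function with $|B|=1$ on $\T$ and with a zero of order at least $m$ at $0$. If $B-1$ has a zero of order $\mu_\zeta$ at $\zeta\in\T$, put $\eps_\zeta=1$, $-1$ or $0$ according as $\arg B(e^{i\theta})$ increases, decreases or has an extremum there. Then $\kappa_\zeta=(\mu_\zeta-\eps_\zeta)/2$ is an integer, and $\kappa_\zeta\geq\lfloor\mu_\zeta/2\rfloor$.

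\begin{lem}\label{L-count}
Suppose that $B$ has $\nu$ poles in $\D$ and that $B-1$ has $k$ zeros in $\D$.
\begin{itemize}
\item[(i)] We have $\nu=k+\sum_\zeta\kappa_\zeta$.
\item[(ii)] Let $b$ be a Blaschke product whose zeros are $t$ of these poles. If $\nu<t+j$ and $\Lambda(b,Q)>0$ for all $Q\in\cQ_j$, then $k\geq t$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B$ have $\nu'$ zeros in $\D$. Since $B^\#=1/B$, the degree of $B$ is $\nu'+\nu=2k+\sum\mu_\zeta$. Its winding number on $\T$ is $\nu'-\nu=\sum\eps_\zeta$. Subtraction gives (i).

For (ii), suppose that $k<t$. Make a list of $\nu$ points, consisting of the $k$ zeros of $B-1$ in $\D$ and each $\zeta$ repeated $\kappa_\zeta$ times. Choose $Q\in\cQ_j$ whose zeros include $\min(j,\nu-k)$ of the listed points on $\T$. This leaves $\max(k,\nu-j)<t$ points of the list.

Write $\Lambda(b,Q)=XX^\dagger-YY^\dagger$, where $X$ has columns $[z^i]$ and $Y$ has columns $[e_i]$. As $\Lambda>0$, the matrix $W=X^\dagger(XX^\dagger)^{-1}Y$ has norm less than $1$, and $XW=Y$. So to each nonzero $g\in\cK_b$ there corresponds, linearly, a polynomial $p$ of degree less than $m$ with $[p]=[g]$ and $\|p\|<\|g\|$. Asking $F=p-g$ to vanish on the whole list, with multiplicities, imposes fewer than $t$ linear conditions on $g$. Fix $g\neq0$ satisfying them.

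Put $\omega=B/(B-1)$ and
\[
\langle F_1,F_2\rangle=\sum_{B(\xi)=1}\Res_\xi\frac{\omega F_1F_2^\#}{z}
=\sum_{B(\xi)=1}\Res_\xi\frac{(\omega-1)F_1F_2^\#}{z}.
\]
In $\langle F,F\rangle$ the points $\xi\notin\T$ contribute nothing, since $F$ or $F^\#$ cancels the pole. At $\zeta\in\T$ the function $FF^\#$ vanishes to order at least $\mu_\zeta-\eps_\zeta$, so only points with $\eps_\zeta=1$ can contribute. At such a point, with $z=\zeta e^{i\theta}$, we have $B-1=ic\theta^{\mu_\zeta}+\cdots$ and $FF^\#=|F|^2=c'\theta^{\mu_\zeta-1}+\cdots$, where $c>0$ and $c'\geq0$. The residue is $c'/c$. Hence $\langle F,F\rangle\geq0$.

We now compute this number from the other poles. We have $\omega=O(z^m)$ at $0$ and $\omega-1=O(z^{-m})$ at $\infty$. The zeros of $\omega$ cancel the poles $1/\bar\al_i$ of $g$, and those of $\omega-1$ cancel the poles $\al_i$ of $g^\#$. Also $g(\infty)=g^\#(0)=0$, because no $\al_i$ is $0$. Thus $\omega gp^\#/z$ and $(\omega-1)pg^\#/z$ have poles only where $B=1$, and are $O(z^{-2})$ at $\infty$. This gives $\langle g,p\rangle=\langle p,g\rangle=0$. The finite poles of $\omega pp^\#/z$ also lie where $B=1$, and this function is $pp^\#/z+O(z^{-2})$ at $\infty$; so $\langle p,p\rangle=\|p\|^2$. Lastly, $\omega gg^\#/z$ is $O(z^{-2})$ at $\infty$, and its other poles are at the $\al_i$, where it has the same residues as $gg^\#/z$; so $\langle g,g\rangle=-\|g\|^2$. Therefore $\langle F,F\rangle=\|p\|^2-\|g\|^2<0$, a contradiction.
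\end{proof}

Let $\rho$ be the largest number in $[0,1]$ such that $\Lambda(b,Q)>0$ whenever $Q\in\cQ_r$ and $b$ has degree $s$ and all its zeros in $|z|<\rho$. Since $m-s\geq r$, the matrix $\Lambda(z^s,Q)=\sum_{s\leq i<m}[z^i][z^i]^\dagger$ is positive definite, so $\rho>0$ by compactness. Since $\Lambda(b_\al^s,z-1)=m-s(1+\al)/(1-\al)$ for $0<\al<1$, we have $\rho<1$. By continuity and compactness, $\Lambda(b,Q)$ is semidefinite when the zeros of $b$ are allowed in $|z|\leq\rho$, and is singular for some such pair $b,Q$.

\begin{lem}\label{L-merge}
There are $\al$ with $|\al|=\rho$ and $Q\in\cQ_r$ such that $\Lambda(b_\al^s,Q)$ is singular.
\end{lem}

\begin{proof}
Fix $Q$ from a singular pair. Take $b$ of least degree $t\leq s$, with zeros in $|z|\leq\rho$, for which $\Lambda(b,Q)$ is singular. Then $t\geq1$, and $b$ has a zero of modulus $\rho$. It is enough to show that $b=b_\al^t$, for then $0\leq\Lambda(b_\al^s,Q)\leq\Lambda(b,Q)$.

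Suppose that $b=\tilde b\,b_{\al_1}b_{\al_2}$ with $\al_1\neq\al_2$. By minimality, $G=\Lambda(\tilde b,Q)>0$. Put $x=[\tilde b]$ and $v_w=[\tilde b/(1-\bar wz)]$ for $w\in\D$, so that $v_w=x+\bar wZv_w$. For distinct $w_1,w_2$ we have
\[
\Lambda(\tilde b\,b_{w_1}b_{w_2},Q)=G-V\Gamma^{-1}V^\dagger,
\]
where $V=(v_{w_1},v_{w_2})$ and $\Gamma=\big(1/(1-w_i\bar w_j)\big)$ is the Gram matrix of the two functions $\tilde b/(1-\bar w_iz)$. By Schur complements, this matrix is semidefinite, or singular, exactly when $M=\Gamma-V^\dagger G^{-1}V$ is.

Let $D=\operatorname{diag}(1,G^{-1})$ and $U=(x,Z)$. By \eqref{E-Stein}, $G-UD^{-1}U^\dagger=-[z^m][z^m]^\dagger$. Comparing the two Schur complements of $\left(\begin{smallmatrix}D&U^\dagger\\U&G\end{smallmatrix}\right)$, we see that the form $D-U^\dagger G^{-1}U$ has one positive and one negative square. Evaluating it on the vectors $(1,\bar w_iv_{w_i})$ gives
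\[
(1-w_i\bar w_j)M_{ij}=A(w_i)\overline{A(w_j)}-C(w_i)\overline{C(w_j)}
\]
for certain functions $A,C$ analytic in $\D$. The same formula with one point $w$, and the minimality of $t$, show that $|A|>|C|$ on $|w|\leq\rho$. So $\psi=C/A$ maps this closed disk into $\D$, and $M$ is congruent to the Pick matrix of $\psi$ at $w_1,w_2$. Hence $\psi$ does not increase hyperbolic distances on $|w|\leq\rho$, and $M$ is singular exactly when $\psi$ preserves the distance from $w_1$ to $w_2$.

Now $\psi$ preserves the distance from $\al_1$ to $\al_2$. By the triangle inequality it preserves all distances on the geodesic segment joining them, whose interior lies in $|w|<\rho$. So two distinct zeros of $b$ can be replaced by two points of $|w|<\rho$, with $\Lambda$ remaining singular. We repeat this, pairing a zero in $|w|<\rho$ with one on $|w|=\rho$, until all the zeros lie in $|w|<\rho$. This contradicts the definition of $\rho$.
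\end{proof}

\subsection{The extremal functions}

We need a second description of when $\Lambda$ is singular. For $Q\in\cQ_j$ put $f=z^m/b$ and
\[
L=L(b,Q)=\left(\Res_\T\frac{z^{i+i'}f}{Q^2}\right)_{0\leq i,i'<j}.
\]
Identify polynomials $q$ of degree less than $j$ with their coefficient vectors, and let $p$ be the remainder of $fq$ modulo $Q$. Then
\[
\sum_{Q(\zeta)=0}\Res_{w=\zeta}\frac{f(z)-f(w)}{z-w}\frac{q(w)}{Q(w)}=\frac{f(z)q(z)-p(z)}{Q(z)}.
\]
For $i<j$ we have $\Res_\T(z^ip/Q^2)=0$, as this function is $O(z^{-2})$ at $\infty$. So $Lq=[(fq-p)/Q]$. It follows that $L$ is the result of applying $[\,\cdot\,]$ in each variable to $(f(z)-f(w))/(z-w)$, and that
\begin{equation}\label{E-null}
Lq=0\quad\text{if and only if}\quad fq\equiv p\pmod{Q^2}.
\end{equation}
On replacing $\bar w$ by $1/w$, the right side of \eqref{E-ker} becomes
\[
b(z)w^{1-m}\,\frac{f(z)-f(w)}{z-w}.
\]
Further, $\overline{[\varphi]}=S[\varphi^\#]$ for an invertible matrix $S$ depending smoothly on the zeros of $Q$, since the two sides are antilinear in $\varphi$ and have the same kernel. Hence
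\begin{equation}\label{E-LL}
\Lambda=b(Z)\,L\,(SZ^{1-m})^{\mathsf T},
\end{equation}
and the outer factors are invertible.

Now consider functions
\begin{equation}\label{E-B}
B=\frac{z^m}{b_\al^s\,c}\qquad(0<|\al|<1)
\end{equation}
with the following properties, for some $j$ with $1\leq j\leq r$:
\begin{itemize}
\item[(a)] $c$ is a rational function of degree less than $j$, with $|c|=1$ on $\T$;
\item[(b)] there are distinct $\zeta_1,\dots,\zeta_l\in\T$, and positive integers $j_i$ with sum $j$, such that $B-1$ vanishes to order at least $2j_i+1$ at $\zeta_i$.
\end{itemize}
Such a $B$ is not constant. On the Riemann sphere $dB/B$ has at most $2j+2$ poles, all simple, and so at most $2j$ zeros. It already has $2j$ zeros at the $\zeta_i$. Therefore the orders in (b) are exact, $c$ has $j-1$ simple zeros and $j-1$ simple poles, none at $0,\infty,\al$ or $1/\bar\al$, and every critical point of $B$ is a zero, a pole or some $\zeta_i$.

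Let $\cB$ be the set of these functions for which all zeros of $c$ lie in $\D$. For $B\in\cB$, the derivative of $\arg B(e^{i\theta})$ has zeros only of even order, and has mean $m-s-j+1\geq m-K>0$. So it is positive except at the $\zeta_i$. By Lemma \ref{L-count}(i), $B-1$ has exactly $s-1$ zeros in $\D$.

\begin{lem}\label{L-min}
The least value of $|\al|$ for $B\in\cB$ is $\rho$.
\end{lem}

\begin{proof}
Lemma \ref{L-count}(ii) shows that $|\al|\geq\rho$ for all $B\in\cB$. For equality, take $\al$ from Lemma \ref{L-merge}, and take $Q$ of least degree $j\leq r$ for which $\Lambda(b_\al^s,Q)$ is singular. By \eqref{E-LL} and \eqref{E-null} there is $q\neq0$ with $fq\equiv p\pmod{Q^2}$. No such $q$ vanishes at a zero $\zeta$ of $Q$, for we could then divide $p$, $q$ and $Q$ by $z-\zeta$ and reduce $j$. In particular the kernel of the symmetric matrix $L$ is a line, so its adjugate is a nonzero multiple of $qq^{\mathsf T}$.

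Move one zero $\zeta$ of $Q$ along $\T$. Since $\det\Lambda$ stays nonnegative, its derivative vanishes at the starting point. By \eqref{E-LL}, so does that of $\det L$. Thus
\[
0=\tfrac12\,q^{\mathsf T}\frac{\partial L}{\partial\zeta}\,q
=\Res_\T\frac{fq^2}{(z-\zeta)Q^2}
=\Res_\T\frac{(fq-p)q}{(z-\zeta)Q^2}
=q(\zeta)\,\frac{fq-p}{Q^2}(\zeta).
\]
So with $c=p/q$ the function $B=f/c$ satisfies (b), where $Q=\prod(z-\zeta_i)^{j_i}$. Also $cc^\#\equiv ff^\#=1\pmod{Q^2}$ and $cc^\#$ has degree at most $2j-2$. Hence $cc^\#=1$, and (a) holds.

Suppose that some zero of $c$ lies outside $\D$. Then $j\geq2$, and $B$ has $\nu<s+j-1$ poles in $\D$. By the minimality of $j$, Lemma \ref{L-count}(ii) applies with $\cQ_{j-1}$ and gives $k\geq s$. But Lemma \ref{L-count}(i) gives $k\leq\nu-j<s$. So $B\in\cB$.
\end{proof}

\subsection{The pattern of an extremal function}

Let $B\in\cB$. The set $|B|=1$ is a graph containing $\T$, whose only branch points are the $\zeta_i$. Each face is a covering of $\D$ branched only over $0$, or of its exterior branched only over $\infty$. So each face is simply connected and contains just one point where $B$ is $0$ or $\infty$, and the graph is connected. Inside $\D$ there is one face $\Omega$ containing $0$, and there are $j$ faces on which $|B|>1$, which we call \emph{petals}.

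Near $\zeta_i$ the graph cuts $\D$ into $2j_i+1$ sectors. As $\arg B$ increases on $\T$, we have $|B|<1$ in the first and last of them, so $j_i$ of them lie in petals. Every petal has at least one such sector, because the graph is connected. Since $\sum j_i=j$, it has exactly one. Thus each petal is bounded by a simple loop that meets $\T$ in one of the $\zeta_i$.

Let $\Psi$ be a covering map from the upper half-plane to $\Omega\setminus\{0\}$ with $B(\Psi(w))=e^{2\pi iw}$. It has period $m$, extends continuously to $\R$, and traces each edge in $\overline\D$ once per period. It traces the loop around a pole of order $\ell$ on an interval of length $\ell$ with integer endpoints.

By a \emph{pattern} we mean a family of $j\leq r$ disjoint open intervals in $\R/m\Z$ with integer endpoints, of which a distinguished one, $I_0$, has length $s$ and the others have length $1$. We write $E$ for their union, which has measure at most $K<m$. The components of $\overline E$ are called \emph{clusters}. We have just attached a pattern to each $B\in\cB$.

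Conversely, every pattern occurs. Mark $m-s-j+1$ points on $\T$, the arcs between them standing for the unit intervals outside $E$. At these points attach $j$ loops in $\D$, with disjoint interiors, in the order that the pattern prescribes. Mark $s-1$ more points on the loop for $I_0$. The part of $\D$ outside the loops is now a polygon with $m$ sides. Map it onto $\D$ by a topological copy of $w\mapsto w^m$ that sends the marked points to $1$. Extend the map over the inside of each loop with $\ell$ sides by a copy of $w\mapsto w^{-\ell}$, and then to the sphere by reflection in $\T$. The result is a branched covering, of local degree $2j_i+1$ at a point carrying $j_i$ loops. Pull back the complex structure and uniformise. The covering becomes a rational function, and the reflection becomes an anticonformal involution with fixed points. In a suitable coordinate this involution is $z\mapsto1/\bar z$ and the centre of the polygon is $0$. The function then lies in $\cB$ and has the given pattern.

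Put
\[
J_\ell(x)=\frac1\pi\sum_{i\in\Z}\frac1{(x+i\ell)^2}=\frac{\pi}{\ell^2\sin^2(\pi x/\ell)}.
\]
Given a pattern, let $v$ be real and continuous on $\R/m\Z$, and smooth on $E$. For $x$ in an interval $I$ of the pattern define, with principal values at $y=x$,
\begin{align*}
Tv(x)={}&\int_{\R/m\Z}\big(v(x)-v(y)\big)J_m(x-y)\,dy\\
&+\int_I\big(v(x)-v(y)\big)J_{|I|}(x-y)\,dy .
\end{align*}

\begin{lem}\label{L-eq}
For $B\in\cB$, the function $u(x)=-\log|\Psi(x)|$ is continuous on $\R/m\Z$, positive and smooth on $E$, and zero elsewhere. It satisfies
\[
Tu=\frac{2\pi}m\ \text{ on }E,\qquad \frac1s\int_{I_0}u(x)\,dx=\log\frac1{|\al|}.
\]
\end{lem}

\begin{proof}
The first statement is clear. In the upper half-plane, the function $-\log|\Psi(w)|-\frac{2\pi}m\operatorname{Im}w$ is bounded and harmonic, with boundary values $u$. By Poisson's formula, the upward derivative of $-\log|\Psi|$ at $x\in I$ is $2\pi/m$ minus the first integral in $Tu(x)$.

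Across $I$, the map $\Psi$ continues analytically to a covering, of period $|I|$, from the lower half-plane onto the petal with its pole removed. There $-\log|\Psi|$ is bounded and harmonic, and its boundary values are the periodic extension of $u|_I$. So the same derivative equals the second integral in $Tu(x)$. This proves the first formula. For $I=I_0$, letting $\operatorname{Im}w\to-\infty$ gives the second.
\end{proof}

\begin{lem}\label{L-one}
If $B\in\cB$ has $|\al|=\rho$, then $j=r$ and $l=1$.
\end{lem}

\begin{proof}
If a function attains its maximum at $x\in E$, then its image under $T$ is nonnegative at $x$. Applied to $u-v$, this shows that
\begin{equation}\label{E-comp}
v=0\text{ off }E\ \text{ and }\ Tv>2\pi/m\text{ on }E\quad\text{imply}\quad v>u\text{ on }E.
\end{equation}
By Lemmas \ref{L-min} and \ref{L-eq}, no member of $\cB$ has a larger value of $\int_{I_0}u$ than $B$.

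If $j<r$, add a unit interval to the pattern. Let $v$ be the function that Lemma \ref{L-eq} gives for the new pattern, changed to $0$ on the added interval. Then $Tv>2\pi/m$ on $E$, so $v>u$ on $I_0$, which is impossible. Hence $j=r$.

Suppose next that there are at least two clusters. Let $E_1$ be the part of $E$ in one of them, and let $E_2=E\setminus E_1$. The gaps between clusters have length at least $1$, so translating $E_1$ by $\pm1$ gives two patterns. Let $\tilde u_\pm$ be their functions. Define $u_\pm(x)$ to be $\tilde u_\pm(x\pm1)$ on $E_1$, $\tilde u_\pm(x)$ on $E_2$, and $0$ elsewhere. We claim that \eqref{E-comp} applies to $v=\sqrt{u_+u_-}$.

Fix $x\in E_1$. The equations for $\tilde u_\pm$ read
\begin{equation}\label{E-shift}
T(u_\pm\mathbf 1_{E_1})(x)-\int_{E_2}u_\pm(y)J_m(x-y\pm1)\,dy=\frac{2\pi}m .
\end{equation}
Put $\tau=\sqrt{u_-(x)/u_+(x)}$. Then $2v\leq\tau u_++\tau^{-1}u_-$ everywhere, with equality at $x$, so
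\[
2T(v\mathbf 1_{E_1})(x)\geq\tau\,T(u_+\mathbf 1_{E_1})(x)+\tau^{-1}T(u_-\mathbf 1_{E_1})(x).
\]
For $y\in E_2$, the difference $\xi=x-y$ lies in $(1,m-1)$ modulo $m$. Therefore
\[
0<\sin\frac{\pi(\xi+1)}m\,\sin\frac{\pi(\xi-1)}m=\sin^2\frac{\pi\xi}m-\sin^2\frac\pi m,
\]
which gives $J_m(\xi)^2<J_m(\xi+1)J_m(\xi-1)$. Hence
\[
2v(y)J_m(\xi)<\tau u_+(y)J_m(\xi+1)+\tau^{-1}u_-(y)J_m(\xi-1).
\]
Combining these inequalities with \eqref{E-shift}, we obtain
\[
Tv(x)=T(v\mathbf 1_{E_1})(x)-\int_{E_2}v(y)J_m(x-y)\,dy>\frac{\tau+\tau^{-1}}2\cdot\frac{2\pi}m\geq\frac{2\pi}m .
\]
For $x\in E_2$ the same argument works, with $E_1$ and $E_2$ interchanged and with $J_m(x-y\mp1)$ in \eqref{E-shift}. This proves the claim.

Thus $u<v\leq(u_++u_-)/2$ on $I_0$, and one of the two translated patterns has a larger integral over its distinguished interval. This is impossible, so there is only one cluster. Then all the loops meet $\T$ at the same point, that is, $l=1$.
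\end{proof}

\subsection{The radius $R$}

\begin{proof}[Proof of Theorem \ref{T-1}]
Take $B\in\cB$ with $|\al|=\rho$, and put $a=1/\bar\al$. By Lemma \ref{L-one} we may assume, after a rotation, that $B-1$ has a zero of order $2r+1$ at $1$.

We first show that $R=1/\rho$. For any $|a'|>1$ and $\al'=1/\overline{a'}$, the function $(z-a')/(1-\overline{a'}z)$ is a unimodular multiple of $1/b_{\al'}$. So in the basis $(z-1)^{r-i}$, $1\leq i\leq r$, the bilinear form $L(b_{\al'}^s,(z-1)^r)$ is a unimodular multiple of $(\gamma_{i+j-1}(a'))$. By \eqref{E-LL} it is nonsingular when $|a'|>1/\rho$. By \eqref{E-null} it is singular when $a'=a$, since $z^m/b_\al^s\equiv c\pmod{(z-1)^{2r}}$ and $\deg c<r$. So the maximum \eqref{E-R} exists and equals $1/\rho$.

For the sharpness, let $h$ have as its zeros the reflections in $\T$ of the $K$ poles of $B$ in $\D$. Its leading coefficient can be chosen so that $B=-z^mh/(\la h^*)$. Then $P=\la h^*(1-B)$ has $s-1$ zeros in $\D$, hence $s-1$ in $|z|>1$, and has a zero of order $2r+1$ at $1$. To obtain degree $n$, multiply $h$, and so $P$, by $(z+1)^{n-K}$.

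For \eqref{E-sin} we use Beurling's projection theorem \cite[Chapter 3]{A}: if a compact set $F\subset\overline\D\setminus\{0\}$ meets every circle $|z|=t$ with $\rho\leq t\leq1$, then its harmonic measure at $0$ in $\D\setminus F$ is at least $\frac2\pi\arcsin\frac{1-\rho}{1+\rho}$. This applies to the union of the closed petals of $B$, as one of them joins $\al$ to $\T$. Its harmonic measure is $|E|/m=K/m$, and \eqref{E-sin} follows.

Finally, let $h$ be any polynomial as in the first part of the theorem, and now put $B=-z^mh/(\la h^*)$. Suppose that $\gcd(h,h^*)$ has $\delta$ zeros in $\D$. In the notation of Lemma \ref{L-count},
\[
\nu=N(h,1)-\delta,\qquad k=N(P,1)-\delta .
\]
Part (i) of that lemma gives the known inequality $N(P,1)\leq N(h,1)$. If $\delta\geq s$ there is nothing more to prove. Otherwise $B$ has at least $t=s-\delta$ poles in $|z|<\rho$, and $\nu\leq K-\delta<t+r$. Part (ii) gives $k\geq t$, that is, $N(P,1)\geq s$.
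\end{proof}

The proof of $N(P,1)\leq N(h,1)$ holds for all $h$ and all $m\geq1$, and for $N(h,1)=0$ it is the direct part of \cite[Theorem 1]{LS}. The lower bound, on the other hand, needs $m>K$.

\begin{observation}\label{O-range}
If $1\leq m\leq K$ and $1\leq s\leq K$, then the first part of Theorem \ref{T-1} is false for every finite $R$.
\end{observation}

\begin{proof}
Let $\la=1$ and let $t>0$ be large. If $s\leq m$, take $h=z^m+it$, for which $P=z^{2m}+1$. If $s>m$, take $h=z^K+t$. Then $P=z^{m+K}+tz^K+tz^m+1$ has $m$ large zeros, $m$ small zeros, and one zero near each root of $z^{K-m}=-1$. By symmetry the last ones lie on $\T$, so $N(P,1)=m<s$. In both cases all the zeros of $h$ tend to infinity with $t$.
\end{proof}

The case $s=1$ gives the sharp converse to \cite[Theorem 1]{LS} for a given $h$ and a single exponent $m$.

\begin{cor}\label{C-conv}
Let $1\leq K<m$. Suppose that $N(h,1)\leq K$ and that $z^mh+\la h^*$ has all its zeros on the unit circle. Then no zero of $h$ has larger modulus than the largest zero of
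\[
H_{m,K}(z)=\sum_{i=0}^K(-1)^i\binom Ki\frac{(m-K+i-1)!}{(m+i)!}\,z^i .
\]
The bound is attained by a constant multiple of $H_{m,K}$.
\end{cor}

\begin{proof}
Take the extremal $h$ of Theorem \ref{T-1} with $s=1$ and $n=K$. It has a zero of modulus $R(m,K,1)$ and, by the first part of the theorem, none larger. The corresponding $P$ has a zero of order $2K+1$ at $1$, and involves only the $2K+2$ exponents $0,\dots,K$ and $m,\dots,m+K$. Solving the resulting Vandermonde system, we find that its coefficient of $z^e$ is proportional to $\prod_{e'\neq e}(e-e')^{-1}$, where $e'$ runs over these exponents. Putting $e=m+i$ shows that $h$ is a multiple of $H_{m,K}$.
\end{proof}

The zeros of $H_{m,2}$ are complex conjugates. Also, for $s=K$ the equation in \eqref{E-R} is $m|1-a|^2=K(|a|^2-1)$. Hence
\[
R(m,2,1)=\sqrt{\frac{(m+1)(m+2)}{(m-1)(m-2)}},\qquad R(m,K,K)=\frac{m+K}{m-K}.
\]
For $1<s<K$ we have no closed form simpler than \eqref{E-R}. However, \eqref{E-sin} gives one explicit radius that serves for all $s$.

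\begin{cor}\label{C-two}
If $N(h,1)=K<m$, then $P=z^mh+\la h^*$ satisfies
\[
N\Big(h,\,\tan^2\frac{\pi(m+K)}{4m}\Big)\leq N(P,1)\leq N(h,1).
\]
\end{cor}

\begin{proof}
Inequality \eqref{E-sin} says that $R\leq\tan^2\frac{\pi(m+K)}{4m}$. If the left side is not zero, take it as $s$ in Theorem \ref{T-1}.
\end{proof}

\begin{rem}\label{R-ex}
The radius $(m+K)/(m-K)$ does not serve for all $s$. For $r=2$ the determinant $\gamma_1\gamma_3-\gamma_2^2$ is $\gamma_1^2/6$ times a Schwarzian derivative. If $z^m/b_\al^s=e^{i\phi(\theta)}$ at $z=e^{i\theta}$, the chain rule shows that the determinant vanishes for $a=e^{-i\theta}/\bar\al$ exactly when
\[
2\phi'\phi'''-3(\phi'')^2+(\phi')^4-(\phi')^2
\]
vanishes at $\theta$. Take $m=300$ and $s=99$. The expression is positive for $\al=0$. For $\al=\frac12$ we have $\phi'=300-297/(5-4\cos\theta)$. At $\cos\theta=0.995$ this gives $0<\phi'<9$, $|\phi''|>114$ and $\phi'''<1050$, so the expression is negative. Hence $R(300,100,99)>2=R(300,100,100)$.
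\end{rem}

\section{Application to Salem's construction}\label{S-3}

In Salem's construction $h$ is fixed and $m$ grows. Let $a_1,\dots,a_K$ be the zeros of $h$ outside the unit circle, with $|a_1|\geq\dots\geq|a_K|$. Theorem \ref{T-1} says by what stage the $s$th zero of $P$ must have left the circle, however close to it $a_{s+1},\dots,a_K$ may be.

\begin{cor}\label{C-thr}
Let $1\leq s\leq K$ and $|\la|=1$. If
\[
m>\frac{\pi K}2\cdot\frac{|a_s|+1}{|a_s|-1},
\]
then $z^mh+\la h^*$ has at least $s$ zeros in $|z|>1$.
\end{cor}

\begin{proof}
The hypothesis gives $m>K$ and $\frac{|a_s|-1}{|a_s|+1}>\sin\frac{\pi K}{2m}$. So $|a_s|>R(m,K,s)$, by \eqref{E-sin}.
\end{proof}

For $s=K$ the exact value of $R$ allows $1$ in place of $\pi/2$, though Remark \ref{R-ex} shows that this fails in general. For example, $h=z^3-z-1$ has $K=1$ and $a_1=\theta_0=1.3247\ldots$, with $(\theta_0+1)/(\theta_0-1)=7.159\ldots$. So $P$ has a zero outside the circle for all $m\geq8$ and all $\la$, which matches the range $m\leq7$ noted in \cite{LS}.

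For integer polynomials the dependence on the zeros can be removed.

\begin{cor}\label{C-int}
Let $h\in\Z[z]$ be monic, of any degree, with $K\geq1$ zeros outside the unit circle. If $z^mh\pm h^*$ is a product of cyclotomic polynomials, then $m<12K^2$.
\end{cor}

\begin{proof}
The minimal polynomial of $a_1$ is not reciprocal, since otherwise it would divide $h^*$ and so $z^mh\pm h^*$. Smyth \cite{Sm} proved that the minimal polynomial of a nonreciprocal algebraic integer other than $0$ and $1$ has Mahler measure at least $\theta_0$. Hence $|a_1|\geq\theta_0^{1/K}$. As $\tanh$ is concave on $[0,\infty)$,
\[
\frac{|a_1|-1}{|a_1|+1}\geq\tanh\frac{\log\theta_0}{2K}\geq\frac1K\cdot\frac{\theta_0-1}{\theta_0+1}>\frac1{7.16K}.
\]
Corollary \ref{C-thr} with $s=1$ now gives $m<3.58\pi K^2<12K^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, New York, 1973.

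\bibitem{B} D. W. Boyd, Small Salem numbers, \emph{Duke Math. J.} 44 (1977), 315--328.

\bibitem{Ch} W. Chen, On the polynomials with all their zeros on the unit circle, \emph{J. Math. Anal. Appl.} 190 (1995), 714--724.

\bibitem{C} A. Cohn, \"Uber die Anzahl der Wurzeln einer algebraischen Gleichung in einem Kreise, \emph{Math. Z.} 14 (1922), 110--148.

\bibitem{DGS} D. Dmitrishin, D. Gray and A. Stokolos, Reciprocal polynomials with zeros on the unit circle and derivatives of Chebyshev polynomials of the second kind, arXiv:2602.19132.

\bibitem{D} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

\bibitem{Ha} M. Hayashi, A solution to Pt\'ak's problem concerning Pick--Nevanlinna interpolation in $H^\infty$, \emph{Czechoslovak Math. J.} 37 (1987) (cited from memory, for attribution only).

\bibitem{H} E. Hironaka, Salem--Boyd sequences and Hopf plumbing, \emph{Osaka J. Math.} 43 (2006), 497--516; arXiv:math/0506602.

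\bibitem{KN} M. G. Krein and M. A. Naimark, The method of symmetric and Hermitian forms in the theory of the separation of the roots of algebraic equations, \emph{Linear and Multilinear Algebra} 10 (1981), 265--308.

\bibitem{LS} M. N. Lal\'in and C. J. Smyth, Unimodularity of zeros of self-inversive polynomials, \emph{Acta Math. Hungar.} 138 (2013), 85--101; arXiv:1201.0774.

\bibitem{LS2} M. N. Lal\'in and C. J. Smyth, Addendum to: Unimodularity of zeros of self-inversive polynomials, \emph{Acta Math. Hungar.} 147 (2015), 255--257.

\bibitem{Sa} R. Salem, Power series with integral coefficients, \emph{Duke Math. J.} 12 (1945), 153--172.

\bibitem{Sm} C. J. Smyth, On the product of the conjugates outside the unit circle of an algebraic integer, \emph{Bull. London Math. Soc.} 3 (1971), 169--175.

\bibitem{V} R. S. Vieira, On the number of roots of self-inversive polynomials on the complex unit circle, \emph{Ramanujan J.} 42 (2017), 363--369; arXiv:1504.00615.

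\end{thebibliography}

\end{document}
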